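\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Near-Optimal Oracle Complexity for Min-Max Resource Sharing and the Cost of Local Weak Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Near-Optimal Oracle Complexity for Min-Max Resource Sharing}
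\institute{}
\maketitle

\begin{abstract}
In the block-angular min-max resource sharing problem, each of $n$ customers chooses a vector from a convex subset of $\R^m_{\ge0}$, and the largest entry of the sum is to be minimized. The sets are accessible through $\sigma$-approximate linear minimization oracles. The best known bound for a $\sigma(1+\delta)$-approximation is $\bigO((n+m)\delta^{-2}\log m)$ oracle calls, due to Blankenburg~\cite{B21}.

We compute primal and dual solutions of this quality deterministically with $\tilde{\bigO}(m+n\min\{m,1/\delta\})$ calls. No deterministic algorithm can improve on this by more than polylogarithmic factors. The lower bound holds for all $n,m,\delta$ if $\sigma>1$, and for $\delta\ge\sqrt{\log m/m}$ if $\sigma=1$. Randomization helps when there are many customers: a second algorithm makes $\bigO((n+m)\log m+(n+m/\delta)\log(2/\delta))$ calls in expectation.

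Blankenburg's algorithm has an additional guarantee on subsets of resources that satisfy local weak duality. Ours do not have it, and we prove that for $\sigma>1$ it forces a deterministic algorithm to make $\Omega(n/\delta^2)$ calls.

\keywords{Resource sharing \and Dantzig-Wolfe-type algorithms \and Cutting planes \and Oracle complexity}
\end{abstract}

\section{Introduction}
\subsection{Problem description}
Fractional packing, concurrent flows and global routing in chip design are all instances of the following model \cite{GK94,MRV11}. There is a set $\mathcal C$ of $n$ \emph{customers} and a set $\mathcal R$ of $m$ \emph{resources}. Customer $C$ has a non-empty closed convex \emph{block} $X_C\subseteq\R^m_{\ge0}$, and $\X:=\sum_C X_C$. For a constant $\sigma\ge1$, a \emph{block solver} provides functions $f_C:\R^m_{\ge0}\to X_C$ with
\[
\inp{y}{f_C(y)}\le\sigma\opt_C(y),\qquad\text{where }\opt_C(y):=\min_{b\in X_C}\inp yb .
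\]
An \emph{oracle call} is one evaluation of one $f_C$. It is the only way to access the blocks.

\begin{problem}[Resource sharing]
Find $x_C\in X_C$ for all $C$ such that $x=\sum_Cx_C$ attains $\lambda^*:=\min_{x\in\X}\norm x_\infty$.
\end{problem}
The dual problem is to maximize $\val(z):=\sum_C\opt_C(z)$ over the probability simplex $\Delta_m$. Its optimum is $\lambda^*$ as well.

Following \cite{B21}, an instance satisfies \emph{local weak duality} with respect to $S\subseteq\mathcal R$ and $\mu\ge0$ if every family of prices $(y^C)_{C\in\mathcal C}$ in $\R^m_{\ge0}$ satisfies
\begin{equation}\label{eq:lwd}
\sum_C\sum_{r\in S}y^C_rf_C(y^C)_r\le\mu\sum_{r\in S}\max_Cy^C_r .
\end{equation}
Our point of departure is the main theorem of that paper.

\begin{theorem}[Blankenburg \cite{B21}]\label{thm:B}
For $\delta\in(0,1]$, a deterministic algorithm with $\bigO((n+m)\delta^{-2}\log m)$ oracle calls finds $x\in\X$ and $z\in\Delta_m$ with
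\begin{gather}
\norm x_\infty\le(1+\delta)\sigma\lambda^*,\qquad \val(z)\ge(1-\delta)\lambda^*/\sigma,\label{eq:pd}\\
\max_{r\in S}x_r\le\mu+\delta\max\{\lambda^*,\mu\}\quad\text{for all $S,\mu$ satisfying \eqref{eq:lwd}.}\label{eq:local}
\end{gather}
\end{theorem}
The same paper shows that this count is optimal among algorithms that serve every customer in every phase with restricted step sizes. It leaves open whether other algorithms can have an exponent below $2$ in $1/\delta$.

\subsection{Our contribution}
We determine the number of calls that a deterministic algorithm needs for \eqref{eq:pd}. For every fixed $\sigma>1$ and all $n,m,\delta$, it is
\[
\tilde\Theta\bigl(m+n\min\{m,1/\delta\}\bigr).
\]
For exact block solvers we prove the same whenever $\delta\ge\sqrt{\log m/m}$. Thus the exponent of $1/\delta$ drops from $2$ to $1$, and the term in $m$ loses its polynomial dependence on $1/\delta$ altogether.

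The algorithm is a cutting-plane method that calls one customer at a time. Only $\tilde{\bigO}(n+m)$ calls produce a cut. Every other call confirms the current prices for a single customer, and the difficulty is to combine confirmations obtained at different prices into one dual solution. We choose the centers of the cutting-plane method so that they move little, and we run one online learning algorithm per resource. The total regret of these learners is then polylogarithmic.

A second, randomized algorithm makes $\tilde{\bigO}(n+m/\delta)$ calls, and its bound is never asymptotically larger than that of Theorem~\ref{thm:B}. Together the two algorithms give $\tilde{\bigO}(n+m+\min\{n,m\}/\delta)$ calls.

Neither algorithm guarantees \eqref{eq:local}. We show that this loss is unavoidable for deterministic algorithms with approximate block solvers. The consequence of \eqref{eq:local} highlighted in \cite{B21}, near-minimality of the two largest entries, can still be obtained with the smaller number of calls.

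\subsection{Related work}
Theorem~\ref{thm:B} builds on multiplicative price updates as developed by Grigoriadis and Khachiyan \cite{GK94}, Garg and K\"onemann \cite{GK07}, and M\"uller, Radke, and Vygen \cite{MRV11}. Recent extensions treat ordered norms \cite{BEKV} and mixed packing and covering constraints \cite{Kol}. All of these bounds are quadratic in $1/\delta$. The quadratic lower bound of Klein and Young \cite{KY} is capped below $\sqrt m$, so it is consistent with our results. Rates linear in $1/\delta$ are known for packing problems with other access to the input: quadratic subproblems \cite{BI}, an explicit matrix \cite{AO}, or left and right matrix-vector products \cite{DK}.

Treating $\X$ as a single block, classical cutting-plane methods \cite{TKE,Vaidya} need $\tilde{\bigO}(nm)$ calls. Dong et al.\ \cite{DJLPY} reduce such counts when each summand depends on few coordinates. Cutting-plane methods that evaluate only some summands per iteration appear in \cite{SGM}. We know of no earlier bound for general blocks that is near-linear in $n+m$ and subquadratic in $1/\delta$.

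Several of our tools are borrowed. The centers modify the method of inscribed ellipsoids of Tarasov, Khachiyan, and Erlikh \cite{TKE}. Regularizing a center to control its movement is familiar from convex body chasing \cite{BKLLS}. The learners use the polynomial potential \cite{CL}, and the randomized algorithm is a smoothed center-of-gravity method (cf.\ \cite{BV}). Our lower bounds follow the resisting-oracle method \cite{NY}. Their division into rounds, and the chain in Section~\ref{sec:exact}, come from Woodworth and Srebro \cite{WS}. They prove an $\Omega(n/\delta)$ bound for deterministic finite-sum minimization in a dimension proportional to $n/\delta$, where it would be absorbed by our term $m$. To work in a much smaller dimension we use, among other things, a version of the walls of Bubeck et al.\ \cite{BJLLS}.

\subsection{Outline}
Section~\ref{sec:main} proves the upper bounds.

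\begin{theorem}[Main Theorem]\label{thm:main}
Let $\delta\in(0,1]$ and $\ell:=\ln((n+m)/\delta)$. One can compute $x\in\X$ and $z\in\Delta_m$ with
\[
\norm x_\infty\le(1+\delta)\,\sigma\val(z),
\]
and hence with \eqref{eq:pd},
\begin{enumerate}
\item[(a)] by a deterministic algorithm with $\bigO\bigl(m\ell^2+n\min\{m\ell^2,\ \ell^{9/2}/\delta\}\bigr)$ oracle calls;
\item[(b)] by a randomized algorithm that is always correct and whose expected number of oracle calls is $\bigO\bigl((n+m)\log m+(n+m/\delta)\log(2/\delta)\bigr)$.
\end{enumerate}
All further work takes polynomial time, in expectation in case (b).
\end{theorem}

Section~\ref{sec:two} derives the following. Here $x_\downarrow$ is $x$ sorted in decreasing order, and $\lambda\in\X$ is \emph{decreasingly minimal} if $\lambda_\downarrow$ is lexicographically smallest.

\begin{corollary}\label{cor:two}
Let $\sigma=1$ and let $\lambda\in\X$ be decreasingly minimal. With $\bigO(\log(2/\delta))$ runs of either algorithm one finds $x\in\X$ with $(x_\downarrow)_i\le(\lambda_\downarrow)_i+\delta\lambda^*$ for $i=1,2$.
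\end{corollary}

Section~\ref{sec:lower} proves two lower bounds. They apply to arbitrary deterministic algorithms, with no restriction on running time.

\begin{theorem}\label{thm:lower}
Let $\delta\in(0,1]$. Suppose that a deterministic algorithm always returns $x\in\X$ with $\norm x_\infty\le(1+\delta)\sigma\lambda^*$. Its worst-case number of oracle calls is
\begin{enumerate}
\item[(a)] $\Omega\bigl(m+nk_0/\log(2k_0)\bigr)$ with $k_0:=\min\{m,1/\delta\}$, if $\sigma>1$;
\item[(b)] $\Omega\bigl(m+n\min\{1/\delta,\sqrt{m/\log m}\}\bigr)$, if $\sigma=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:local}
For every $\sigma>1$ there is $c>0$ with the following property. If $\delta\le c$, $n\ge8$ and $m\ge c^{-1}\delta^{-2}\ln(n/\delta)$, then every deterministic algorithm that guarantees \eqref{eq:local} needs at least $cn/\delta^2$ oracle calls in the worst case.
\end{theorem}
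In this range, and for $n\ge m$, Theorem~\ref{thm:B} is therefore optimal up to its factor $\log m$ if all of its guarantees are required.

\subsection{Remarks on notation}
We assume $m\ge2$ and write $N:=n+m$ and $a_+:=\max\{a,0\}$. Hidden constants depend only on $\sigma$, and a tilde hides factors polynomial in $\ell$. Like \cite{B21}, we compute with real numbers. Polynomial time refers to arithmetic operations and to standard routines for explicit linear and convex programs \cite{GLS} and for log-concave sampling \cite{LV}. The work per oracle call is much larger than for multiplicative updates.

\section{Proof of the main theorem}\label{sec:main}
\subsection{Reduction to a gap test}\label{sec:test}
Theorem~\ref{thm:B} with $\delta=1$ gives a solution $x^0=\sum_Cx^0_C$ after $\bigO(N\log m)$ calls. If $x^0=0$ we are done. Otherwise we scale the instance so that $\norm{x^0}_\infty=1$, which gives $1/(2\sigma)\le\lambda^*\le1$.

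We keep finite sets $B_C\subseteq X_C$, initially $\{x^0_C\}$, and define
\[
h_C(y):=\min_{b\in B_C}\inp yb,\qquad h:=\sum_Ch_C,\qquad
U:=\max_{y\in\Delta_m}h(y)=\min\Bigl\{\norm x_\infty:x\in\sum_C\conv B_C\Bigr\}.
\]
The value $U$ and a minimizer $x$ are found by linear programming. The functions $h_C$ and $\opt_C$ are concave, monotone and positively homogeneous on $\R^m_{\ge0}$. Moreover $\lambda^*\le U\le1$ and $0\le h(y)\le\inp y{x^0}\le\norm y_1$.

\begin{definition}
Let $\tau\in[1/(4\sigma),1]$ and $\epsilon\in(0,1/4]$ with $U=\tau+2\epsilon$. A \emph{$(\tau,\epsilon)$-test} either enlarges the sets $B_C$ until $U\le\tau+\epsilon$, or returns $z\in\Delta_m$ with $\sigma\val(z)\ge\tau-\epsilon$.
\end{definition}

\begin{lemma}\label{lem:reduction}
A pair $x,z$ as in Theorem~\ref{thm:main} can be found with $\bigO(\log(2/\delta))$ tests. Their parameters $\epsilon_1,\epsilon_2,\dots$ satisfy $\epsilon_i\ge\delta/(16\sigma)$ and $\sum_i1/\epsilon_i=\bigO(1/\delta)$.
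\end{lemma}
\begin{proof}
Maintain $z\in\Delta_m$ and a number $D\le\sigma\val(z)$, starting with $D=0$. While $U-D>\delta/(4\sigma)$, run a test with $\tau=(U+D)/2$ and $\epsilon=(U-D)/4$. If it returns a vector, store that vector as $z$ and set $D:=\tau-\epsilon$. Either outcome reduces $U-D$ from $4\epsilon$ to at most $3\epsilon$, so the $\epsilon_i$ decrease geometrically. At the end $U-D\le\delta U/2$, and hence $U\le(1+\delta)D\le(1+\delta)\sigma\val(z)$.\qed
\end{proof}

\subsection{Centers that move slowly}
Fix $\tau$ and $\epsilon\ge\delta/(16\sigma)$, and consider the polytope
\[
P:=\Bigl\{(y,v)\in\R^m_{\ge0}\times\R^n:\ \norm y_1\le1,\quad v_C\le h_C(y)\ \ \forall C,\quad\sum_Cv_C\ge\tau\Bigr\}.
\]
It shrinks when the sets $B_C$ grow. Its points satisfy $\norm y_1\ge\tau$ and $|v_C|\le1$.

As long as $U>\tau+\epsilon$, the polytope contains a cube of side length $\epsilon/(4N)$. Indeed, let $y^*\in\Delta_m$ attain $U$ and start at the point $(1-\epsilon/4)(y^*,(h_C(y^*))_C)$. One may raise each $y_r$ and lower each $v_C$ by up to $\epsilon/(4N)$ without leaving $P$.

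Let $E\subseteq P$ be the ellipsoid $(y,v)+A\{w:\norm w_2\le1\}$, with $A$ positive definite. Its potential is
\[
\Phi(E):=-\ln\det A+N\sum_ry_r\ln y_r .
\]
A \emph{center} of $P$ is the midpoint $(y,v)$ of an ellipsoid $E\subseteq P$ that minimizes $\Phi$ up to an additive error of $1/200$. Finding one is a convex program in $(y,v,A)$, and the cube supplies an interior point. The rows of $A$ have norm at most $1$, so $\det A\le1$. Comparing with the ball inscribed in the cube, the ellipsoid of a center satisfies
\begin{equation}\label{eq:range}
-N\ln(m+1)\le\Phi(E)\le N\ln(8N/\epsilon)+1 .
\end{equation}

The next lemma is a form of the basic estimate in \cite{TKE}. We need to know where the new ellipsoid is centered, so we include a proof.

\begin{lemma}\label{lem:mid}
Let $E,E'\subseteq P$ be ellipsoids with midpoints $c,c'$, and let $c\notin E'$. Then $P$ contains an ellipsoid $\bar E$ with midpoint $(c+c')/2$ and $\ln\vol\bar E\ge\frac12(\ln\vol E+\ln\vol E')+0.03$.
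\end{lemma}
\begin{proof}
After an affine transformation, $E'$ is a unit ball and $E$ has a positive definite matrix $A$. Then $d:=(c-c')/2$ has norm at least $1/2$. Take an inequality of $P$ with normal $a$. Its slacks at $c$ and $c'$ satisfy $s\ge\norm{Aa}_2$ and $s'\ge\norm a_2$. Its slack $\bar s=(s+s')/2$ at $(c+c')/2$ therefore satisfies
\[
\bar s\ge\norm{\tfrac12(A+I)a}_2\qquad\text{and}\qquad\bar s^2=ss'+\inp ad^2\ge a^\top(A+dd^\top)a .
\]
So both $\frac12(A+I)$ and $(A+dd^\top)^{1/2}$ define ellipsoids in $P$ around $(c+c')/2$. If $A$ has an eigenvalue of at least $4$, the first matrix has determinant at least $\frac54\sqrt{\det A}$. Otherwise $d^\top A^{-1}d\ge1/16$, and the second has determinant at least $\sqrt{17/16}\,\sqrt{\det A}$. Finally, $\ln\sqrt{17/16}>0.03$.\qed
\end{proof}

\begin{lemma}\label{lem:move}
Let $(y_i,v_i)$, $i=0,\dots,T$, be centers of successive polytopes $P_0\supseteq\dots\supseteq P_T$, all with $U>\tau+\epsilon$, such that $(y_i,v_i)\notin P_{i+1}$ for $i<T$. Put $q_{i,r}:=\sqrt{y_{i,r}}$. Then $T=\bigO(N\ell)$, and there is $\Gamma=\bigO(\ell^3)$ such that for all $0=s_0\le s_1\le\dots\le s_J\le T$,
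\begin{equation}\label{eq:move}
\sum_{j=1}^J\sum_r\ \max_{s_{j-1}\le i\le s_j}(q_{i,r}-q_{s_{j-1},r})^2\le\Gamma .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Phi_i$ be the potential of the $i$-th ellipsoid. The inequality $(1+s)\ln(1+s)+(1-s)\ln(1-s)\ge s^2$ gives, for $a,b\ge0$ not both zero,
\[
\frac{a\ln a+b\ln b}2-\frac{a+b}2\ln\frac{a+b}2\ge\frac{(a-b)^2}{4(a+b)}\ge\frac{(\sqrt a-\sqrt b)^2}4 .
\]
For $s<t$, apply Lemma~\ref{lem:mid} in $P_s$ to the $s$-th and the $t$-th ellipsoid. This yields
\[
\Phi_s-\tfrac1{200}\le\Phi(\bar E)\le\tfrac12(\Phi_s+\Phi_t)-0.03-\tfrac N4\norm{q_t-q_s}_2^2,
\]
that is,
\begin{equation}\label{eq:gain}
\Phi_t-\Phi_s\ge\tfrac1{20}+\tfrac N2\norm{q_t-q_s}_2^2 .
\end{equation}
With \eqref{eq:range} we obtain $T=\bigO(N\ell)$.

For \eqref{eq:move} we use the dyadic argument of Rademacher and Menshov. Let $\kappa:=\lceil\log_2(T+1)\rceil=\bigO(\ell)$ and $s\le i\le t$. By the binary expansion of $i-s$, the difference $q_i-q_s$ is a sum of at most $\kappa$ increments of $q$ over intervals $[s+a2^e,s+(a+1)2^e]\subseteq[s,t]$ with $0\le e<\kappa$. So $\max_i(q_{i,r}-q_{s,r})^2$ is at most $\kappa$ times the sum of the squared increments of coordinate $r$ over all these intervals. For fixed $e$ the intervals do not overlap. Summing over $r$ and using \eqref{eq:gain} bounds the contribution of $[s,t]$ by $2\kappa^2(\Phi_t-\Phi_s)/N$. Hence $\Gamma:=2\kappa^2(\Phi_T-\Phi_0)/N$ works.\qed
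\end{proof}

\subsection{A deterministic test}
Algorithm~\ref{alg:det} runs in \emph{epochs}, the iterations of its outer loop. In each epoch, every resource $r$ is divided among the customers according to shares $\zeta_{C,r}\ge0$ with $\sum_C\zeta_{C,r}=1$. The score $a_C$ compares $v_C$ with the price of the share of $C$, and $\alpha_C$ is the best score that the oracle has confirmed. The shares are updated by the polynomial potential rule with exponent $p:=2\lceil\ln(2n)\rceil$.

\begin{algorithm}[t]
\caption{Deterministic $(\tau,\epsilon)$-test}\label{alg:det}
\begin{algorithmic}[1]
\State $R_{C,r}\gets0$ for all $C,r$; \ $J\gets0$; \ compute a center $(y,v)$ of $P$
\Repeat
\State $J\gets J+1$; \ $\alpha_C\gets-2n$ for all $C$
\State $\zeta_{C,r}\gets(R_{C,r})_+^{p-1}\big/\sum_{C'}(R_{C',r})_+^{p-1}$ for all $C,r$ \Comment{$1/n$ if the denominator is $0$}
\While{$\sum_C\alpha_C<-\tau\epsilon/2$}
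\State $a_C\gets v_C-\tau\sum_r\zeta_{C,r}y_r$ for all $C$
\State choose $C$ maximizing $a_C-\alpha_C$; \ $b\gets f_C(y)$
\If{$\inp yb<v_C$} \Comment{cut}
\State add $b$ to $B_C$, and \textbf{stop} if now $U\le\tau+\epsilon$
\State compute a center $(y,v)$ of the new $P$
\Else \Comment{confirmation}
\State $\alpha_C\gets a_C$; \ $y^{C,J}\gets y$
\EndIf
\EndWhile
\State $w^J_r\gets\sum_C\zeta_{C,r}\,y^{C,J}_r$ and $R_{C,r}\gets R_{C,r}+y^{C,J}_r-w^J_r$ for all $C,r$
\Until{$\sum_r\max_CR_{C,r}\le J\epsilon/2$}
\State \Return $\hat y/\norm{\hat y}_1$, where $\hat y_r:=\max_C\frac1J\sum_{j=1}^Jy^{C,j}_r$
\end{algorithmic}
\end{algorithm}

A cut removes the current center from $P$. By Lemma~\ref{lem:move} there are $\bigO(N\ell)$ cuts in total, so it remains to count confirmations.

\begin{lemma}\label{lem:epoch}
An epoch contains $\bigO(n\ell)$ confirmations. If epoch $j$ is completed, then all vectors $y^{C,j}$ are defined and
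\[
\sigma\sum_C\opt_C(y^{C,j})\ge\tau\norm{w^j}_1-\tau\epsilon/2 .
\]
\end{lemma}
\begin{proof}
Every center satisfies $\sum_Ca_C\ge\tau-\tau\norm y_1\ge0$. So the chosen customer has $a_C-\alpha_C\ge-\frac1n\sum_{C'}\alpha_{C'}$, and a confirmation multiplies the deficit $-\sum_{C'}\alpha_{C'}$ by at most $1-1/n$. Cuts do not change the deficit. It starts at $2n^2$, which proves the first claim.

Scores are at most $1$. While some customer has no confirmation, the deficit is therefore at least $2n-(n-1)>1$, and the epoch continues. At the last confirmation of $C$ we have $\sigma\opt_C(y)\ge\inp yb\ge v_C=\alpha_C+\tau\sum_r\zeta_{C,r}y_r$ with $y=y^{C,j}$. Summing over $C$ gives the inequality.\qed
\end{proof}

\begin{lemma}
If Algorithm~\ref{alg:det} returns a vector $z$, then $\sigma\val(z)\ge\tau-\epsilon$.
\end{lemma}
\begin{proof}
Let $\bar y^C:=\frac1J\sum_jy^{C,j}$ and $\bar w:=\frac1J\sum_jw^j$. Then $\bar y^C_r=\bar w_r+R_{C,r}/J$, so the stopping rule gives $\norm{\hat y}_1\le\norm{\bar w}_1+\epsilon/2$. Monotonicity and concavity of $\opt_C$ and Lemma~\ref{lem:epoch} imply
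\[
\sigma\val(\hat y)\ge\sigma\sum_C\opt_C(\bar y^C)\ge\tau\norm{\bar w}_1-\tau\epsilon/2\ge\tau\norm{\hat y}_1-\tau\epsilon .
\]
All centers have $\norm y_1\ge\tau$, so $\norm{\hat y}_1\ge\tau$. Dividing by $\norm{\hat y}_1$ proves the claim.\qed
\end{proof}

\begin{lemma}\label{lem:regret}
After any number of epochs, $\sum_r\max_CR_{C,r}=\bigO(\ell^{7/2})$. Hence there are $\bigO(\ell^{7/2}/\epsilon)$ epochs.
\end{lemma}
\begin{proof}
Let epoch $j$ use the centers with indices $s_{j-1},\dots,s_j$. In the notation of Lemma~\ref{lem:move}, put
\[
d_{j,r}:=\max_{s_{j-1}\le i\le s_j}|q_{i,r}-q_{s_{j-1},r}|,\qquad Q_r:=\max_iq_{i,r}.
\]
That lemma gives $\sum_{j,r}d_{j,r}^2\le\Gamma$. Applied to the single interval $[0,T]$, it also gives $\sum_rQ_r^2\le2+2\Gamma$. Any two prices of resource $r$ within epoch $j$ differ by at most $4Q_rd_{j,r}$.

Fix $r$. Let $R\in\R^n$ be the vector $(R_{C,r})_C$ before epoch $j$, and let $\rho$ be its increment. Then $\norm\rho_p^2\le n^{2/p}(4Q_rd_{j,r})^2\le16eQ_r^2d_{j,r}^2$, and $\sum_C\zeta_{C,r}\rho_C=0$. The gradient of $\norm\cdot_p^2$ at $R_+$ is a multiple of $(\zeta_{C,r})_C$, so it is orthogonal to $\rho$. The standard smoothness inequality for $\norm\cdot_p^2$ with $p\ge2$ now gives
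\[
\norm{(R+\rho)_+}_p^2\le\norm{R_++\rho}_p^2\le\norm{R_+}_p^2+(p-1)\norm\rho_p^2 .
\]
We sum over the epochs, take square roots, and apply Cauchy--Schwarz over the resources:
\[
\sum_r\max_CR_{C,r}\le4\sqrt{ep}\,\sum_rQ_r\Bigl(\sum_jd_{j,r}^2\Bigr)^{1/2}\le4\sqrt{ep\,(2+2\Gamma)\,\Gamma}=\bigO(\ell^{7/2}).\tag*{\qed}
\]
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(a)]
A test makes $\bigO(N\ell+n\ell^{9/2}/\epsilon)$ calls. By Lemma~\ref{lem:reduction}, the total is $\bigO(m\ell^2+n\ell^{9/2}/\delta)$.

Alternatively, regard $\X$ as one block with solver $\sum_Cf_C$. For a single customer, the first confirmation ends the epoch with $R=0$, and so it ends the test. This version evaluates $\sum_Cf_C$ only $\bigO(m\ell^2)$ times. We run the version with the smaller bound.\qed
\end{proof}

\subsection{A randomized test}
For the second test we use the potential
\[
Z:=\int_{\Delta_m}e^{th(y)}\,dy,\qquad t:=\frac{2m}\epsilon\ln\frac2\epsilon,
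\]
where $dy$ is the uniform probability measure. Let $\pi$ be the log-concave distribution with density $e^{th}/Z$, and let $\bar y$ be its mean. Enlarging a set $B_C$ never increases $Z$.

Suppose that $U>\tau+\epsilon$ is attained at $y^*$. On $(1-\epsilon/2)y^*+(\epsilon/2)\Delta_m$, a set of measure $(\epsilon/2)^{m-1}$, we have $h\ge\tau+\epsilon/2$. This gives the lower bound on $\ln Z$ in
\begin{equation}\label{eq:Z}
t\tau\le\ln Z\le t(\tau+2\epsilon),\qquad\E_\pi h\ge\frac{\ln Z}t\ge\tau .
\end{equation}
The bound on $\E_\pi h$ is Jensen's inequality applied to $\E_\pi e^{-th}=1/Z$.

We need the following known variant of Gr\"unbaum's inequality (cf.\ \cite{BM}).

\begin{lemma}\label{lem:grunbaum}
If $\varphi$ is concave and continuous on $\Delta_m$, then $\pi\{\varphi\ge\E_\pi\varphi\}\ge1/e$.
\end{lemma}
\begin{proof}
The function $S(s):=\pi\{\varphi\ge s\}$ is log-concave, since marginals of log-concave functions are log-concave \cite{Prekopa}. Also $\pi\{S(\varphi)\le u\}\le u$ for $u\in[0,1]$. By Jensen's inequality, $-\ln S(\E_\pi\varphi)\le\E_\pi[-\ln S(\varphi)]\le1$.\qed
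\end{proof}

\begin{algorithm}[t]
\caption{Randomized $(\tau,\epsilon)$-test}\label{alg:rand}
\begin{algorithmic}[1]
\While{$U>\tau+\epsilon$}
\State compute $y'\in\Delta_m$ such that $\norm{y'-\bar y}_\infty\le\epsilon/(2m)$ with probability at least $1/2$\label{line:sample}
\State $y\gets(1-\epsilon/2)y'+\frac\epsilon{2m}\one$
\State with probability $1/n$: call all oracles at $y$, and \Return $y$ if $F(y):=\sum_C\inp y{f_C(y)}\ge\tau-\epsilon$
\State draw $C$ with probability proportional to $\beta_C:=2\inp y{x^0_C}+1/t$, and add $f_C(y)$ to $B_C$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proof}[of Theorem~\ref{thm:main}(b)]
Algorithm~\ref{alg:rand} is a correct test because $\sigma\val(y)\ge F(y)$. Line~\ref{line:sample} makes no oracle calls. Since $0\le th\le t$, the distribution $\pi$ can be sampled to inverse polynomial total variation distance in polynomial time \cite{LV}, and $y'$ is an empirical mean. An iteration makes two calls in expectation.

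Call an iteration \emph{accurate} if $y'$ meets the stated error bound. In that case $y\ge(1-\epsilon/2)\bar y$. Given the past, an iteration is accurate with probability at least $1/2$, so it suffices to count accurate iterations. An iteration with $F(y)\ge\tau-\epsilon$ ends the test with probability at least $1/n$, so we expect at most $n$ of these.

Consider an accurate iteration with $F(y)<\tau-\epsilon$. Put $\varphi_C:=h_C-\inp\cdot{f_C(y)}$ and $V_C:=\E_\pi\varphi_C$. By \eqref{eq:Z},
\[
\sum_CV_C\ge\tau-\frac{\tau-\epsilon}{1-\epsilon/2}\ge\frac\epsilon2,\qquad\text{and}\qquad V_C\le\inp{\bar y}{x^0_C}\le\beta_C-\frac1t .
\]
Adding $f_C(y)$ to $B_C$ multiplies $Z$ by $\E_\pi\exp(-t(\varphi_C)_+)$. If $V_C>0$, Lemma~\ref{lem:grunbaum} shows that $\ln Z$ drops by at least
\[
\frac{1-e^{-tV_C}}e\ge\frac{V_C}{e(V_C+1/t)}\ge\frac{V_C}{e\beta_C}.
\]
This quantity is below $1$, so the bound also holds for the drop truncated at $1$. As $\sum_C\beta_C\le2+n/t$, the expected truncated drop is at least $\epsilon/(2e(2+n/t))$. By \eqref{eq:Z}, the truncated drops of all iterations sum to at most $2\epsilon t+1\le3\epsilon t$. The expected number of iterations of this kind is therefore at most $6e(2t+n)$.

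So a test makes $\bigO(n+(m/\epsilon)\log(2/\epsilon))$ calls in expectation. Lemma~\ref{lem:reduction} and the cost of computing $x^0$ give the stated total.\qed
\end{proof}

\section{Near-minimality of the two largest entries}\label{sec:two}
\begin{proof}[of Corollary~\ref{cor:two}]
Assume $\lambda^*>0$ and write $\lambda_2:=(\lambda_\downarrow)_2$. Apply Theorem~\ref{thm:main} with accuracy $\delta/8$ to get $x$ and $z$. Let $U:=\norm x_\infty$, and let $r^*$ maximize $z_r$. For $\mu>0$, divide coordinate $r^*$ by $U$ and all other coordinates by $\mu$, and solve the rescaled instance with accuracy $\delta/8$. We \emph{accept} $\mu$ if the result has norm at most $1+\delta/8$. The value $\mu=U$ is accepted with $x$ itself.

Binary search over the multiples of $\gamma:=U/\lceil4/\delta\rceil$ finds an accepted $\mu\le U$ such that $\mu-\gamma$ is zero or was rejected. We return the solution for $\mu$. All its entries are at most $(1+\delta/8)^2\lambda^*\le(1+\delta/2)\lambda^*$. This settles the claim for $i=1$, and also for $i=2$ if $\lambda_2\ge(1-\delta/2)\lambda^*$.

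Otherwise let $r$ be the unique coordinate with $\lambda_r=\lambda^*$. From
\[
(1-\delta/8)\lambda^*\le\val(z)\le\inp z\lambda\le\lambda^*-(1-z_r)\delta\lambda^*/2
\]
we get $z_r\ge3/4$, so $r=r^*$. Then no value of at least $\lambda_2$ is rejected, and $\mu\le\lambda_2+\gamma$. The entries other than $r^*$ are at most $(1+\delta/8)(\lambda_2+\gamma)\le\lambda_2+\delta\lambda^*$.\qed
\end{proof}

\section{Lower bounds on the number of oracle calls}\label{sec:lower}
\subsection{Common setup}
Fix a deterministic algorithm and a budget of calls. We may assume that the algorithm never repeats a pair $(C,y)$ and uses the whole budget. An adversary answers the calls, and afterwards we exhibit an instance consistent with the answers. On pairs that were not asked, its solver is exact unless stated otherwise.

The answers remain valid if each block is replaced by the convex hull of the answers given for it. So the algorithm must call every customer, and its output must be a sum of points from these hulls. If one block is $\Delta_m$ and all others are $\{0\}$, then at least $m/(2\sigma)$ unit vectors are needed. This proves a bound of $\Omega(n+m)$. It covers Theorem~\ref{thm:lower} whenever $n$, $m$ or $1/\delta$ is bounded by a constant.

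Let $\theta:=1/3$ if $\sigma=1$, and $\theta:=(\sigma-1)/(4(\sigma+1))$ if $\sigma>1$. For $2d\le m$ and $g\in[-3,3]^d$ define
\[
\col(g):=\tfrac1n(\one+\theta g,\ \one-\theta g,\ 0)\in\R^m_{\ge0}.
\]
We ignore the last $m-2d$ resources. To a price vector $y=(y^+,y^-)$ we associate $u:=y^+-y^-$. For vectors $g_C$ with average $\bar g$, and any $u^*\ne0$,
\begin{equation}\label{eq:col}
\inp y{\col(g)}=\frac{\norm y_1+\theta\inp ug}n,\qquad
\Bigl\lVert\sum_C\col(g_C)\Bigr\rVert_\infty=1+\theta\norm{\bar g}_\infty\ge1+\theta\,\frac{\inp{u^*}{\bar g}}{\norm{u^*}_1}.
\end{equation}
If $\sigma>1$, then $1+3\theta\le\sigma(1-3\theta)$, so the costs of any two such columns differ by a factor of at most $\sigma$. We describe an answer $\col(g)$ by giving $g$.

For a radius $\rho>0$, let $\omega(u)$ minimize $\inp uw$ subject to $\norm w_\infty\le1$ and $\norm w_2\le\rho$. Put $\psi(u):=-\inp u{\omega(u)}$. The vectors $\omega(u)$ will serve as walls.

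\begin{lemma}[cf.\ \cite{MS}]\label{lem:wall}
Let $u$ be fixed and let $v$ be a uniformly random sign vector. Each of the events $|\inp uv|>\psi(u)$ and $|\inp{\omega(u)}v|>\rho^2$ has probability at most $2e^{-\rho^2/2}$.
\end{lemma}
\begin{proof}
By convex duality, $u=u'+u''$ with $\psi(u)=\norm{u'}_1+\rho\norm{u''}_2$. Apply Hoeffding's inequality to $\inp{u''}v$ and to $\inp{\omega(u)}v$.\qed
\end{proof}

\subsection{Approximate block solvers}
Let $\sigma>1$ and $n\ge10$. Let $k$ be larger than a suitable absolute constant, and put $d:=2k$. By Kashin's theorem \cite{Kashin}, there are an absolute constant $c_0>0$ and a $k$-dimensional subspace $H\subseteq\R^d$ with $\norm u_1\ge c_0\sqrt d\,\norm u_2$ for all $u\in H$. Fix $s\in\{\pm1\}^d$ whose projection onto $H$ has squared norm at least $k$, which is the average over all sign vectors. Set
\[
c_1:=\sqrt{800+7200/c_0^2},\qquad L:=(10+30c_1)k,\qquad\eta:=\frac1{4L},\qquad K:=\lfloor k/10\rfloor .
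\]
The budget consists of $T=\lfloor c_2k/\ln k\rfloor$ \emph{rounds} of $\lfloor n/10\rfloor$ calls each, for a small absolute constant $c_2>0$. Let $Q$ be the total number of calls, and let $C_i$ be the customer of call $i$.

The adversary keeps a subspace $V$, initially $H$. Consider call $i$, with $u$ scaled so that $\norm u_1=1$ or $u=0$. Let $\tilde u_i$ be an $\ell_1$-nearest point to $u$ in $V$, so $\norm{\tilde u_i}_2\le2$. By duality, some $\kappa\in V^\perp\cap[-1,1]^d$ has $\inp u\kappa=-\norm{u-\tilde u_i}_1$. The answer is
\begin{equation}\label{eq:answer}
g:=s/L+\kappa-\eta\sign(u).
\end{equation}

The subspace shrinks between rounds. For each of the $n^2$ ordered pairs $\pi=(C,C')$, let $D_\pi:\R^Q\to H$ be the following linear map. It sends the $i$-th unit vector to $(1_{C_i=C}-1_{C_i=C'})\tilde u_i$ if call $i$ has been made, and to $0$ otherwise. The adversary also keeps a $Q\times Q$ matrix $M_\pi$, initially $\eta^2I$. A pair is \emph{settled} if $\tr(D_\pi M_\pi^{-1}D_\pi^\top)\le1$.

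Let $a_1,\dots,a_K$ be independent standard Gaussian vectors in $H$, and let $A$ be the matrix with these rows. After each round the adversary does the following.
\begin{enumerate}
\item While more than $1/20$ of the pairs are unsettled, it takes the next vector $a_j$, replaces $V$ by $V\cap a_j^\perp$, and adds $D_\pi^\top a_ja_j^\top D_\pi$ to every $M_\pi$.
\item For every settled pair $\pi$, it subtracts $\frac12D_\pi^\top D_\pi$ from $M_\pi$. We say that $\pi$ is settled in this round.
\end{enumerate}
In step~2, the eigenvalues of $M_\pi^{-1}D_\pi^\top D_\pi$ are non-negative and sum to at most $1$. So $M_\pi$ stays positive definite, and its determinant is at most halved.

\begin{lemma}\label{lem:event}
With positive probability, the following three statements hold together. The $K$ vectors suffice; $\norm A\le3\sqrt k$; and the projection $u^*$ of $s$ onto $H\cap\ker A$ satisfies $\norm{u^*}_2^2\ge k/2$.
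\end{lemma}
\begin{proof}
Stop the process if it runs out of vectors. Let $\Psi$ be the average of $\ln\det(\eta^{-2}M_\pi)$ over all pairs. Using $a_j$ raises the term of $\pi$ by $\ln(1+a_j^\top Xa_j)$, where $X=D_\pi M_\pi^{-1}D_\pi^\top$ is independent of $a_j$. Since $\E(a_j^\top Xa_j)^2\le3(\tr X)^2$, the Paley--Zygmund inequality gives $a_j^\top Xa_j\ge\frac12\tr X$ with probability at least $1/12$. So each vector raises $\Psi$ by at least $\frac1{20}\cdot\frac1{12}\ln\frac32>\frac1{600}$ in conditional expectation. Step~2 lowers $\Psi$ by at most $T$ in total.

A diagonal entry of $M_\pi$ equals $\eta^2$ unless its call went to a customer of $\pi$, and it never exceeds $\eta^2+4\norm A_F^2$. On average over $\pi$, at most $2Q/n\le T/5$ calls go to customers of $\pi$. By the inequalities of Hadamard and Jensen, the final value of $\Psi$ has expectation at most $\frac T5\ln(1+4Kk/\eta^2)$. Hence the expected number of vectors used is $\bigO(T\log k)$, which is at most $K/2$ for small $c_2$. So they run out with probability at most $1/2$.

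The standard bound $\Pr[\norm A>\sqrt k+\sqrt K+r]\le e^{-r^2/2}$ \cite{DS} shows that the second statement fails with probability at most $1/10$. Finally, the span of $a_1,\dots,a_K$ is a uniformly random $K$-dimensional subspace of $H$. In expectation it captures at most a tenth of the squared norm of the projection of $s$ onto $H$. So the third statement fails with probability at most $1/5$.\qed
\end{proof}

Fix an outcome as in Lemma~\ref{lem:event}. The next lemma constructs a good solution that the algorithm has not seen.

\begin{lemma}\label{lem:hidden}
There are $w_C\in[-1,1]^d$ with $\frac1n\sum_Cw_C=-s/L$ and $|\inp{w_{C_i}}{\tilde u_i}|\le\eta$ for all calls $i$.
\end{lemma}
\begin{proof}
Let $W_C$ be the set of all $w\in[-1,1]^d$ with $|\inp w{\tilde u_i}|\le\eta$ whenever $C_i=C$. We show that $\frac1n\sum_CW_C$ contains $[-1/L,1/L]^d$ by comparing support functions. Fix $u\in\R^d$. By LP duality there is $\xi\in\R^Q$ such that the support function of $W_C$ at $u$ equals
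\[
e_C:=\norm{u-Y_{C,T}}_1+\eta\sum_{i:C_i=C}|\xi_i| .
\]
Here $Y_{C,t}:=\sum\xi_i\tilde u_i$, summed over the calls to $C$ in rounds $1,\dots,t$. Let $\bar e$ be the average of the $e_C$. We must prove $\norm u_1\le L\bar e$.

The set $G:=\{C:e_C\le10\bar e\}$ contains at least $0.9n$ customers. Let $\pi=(C,C')\in G^2$, and let $\xi^\pi$ agree with $\xi$ on the calls to $C$ or $C'$ and be zero elsewhere. After round $t$ we have $D_\pi\xi^\pi=Y_{C,t}-Y_{C',t}$. A vector $a_j$ used after round $t$ is orthogonal to all later $\tilde u_i$, so
\[
\inp{a_j}{Y_{C,t}-Y_{C',t}}=\inp{a_j}{Y_{C,T}-Y_{C',T}} .
\]
The final matrix $M_\pi$ is positive definite. Evaluating its quadratic form at $\xi^\pi$ gives
\begin{equation}\label{eq:observe}
\sum_{t:\ \pi\text{ settled in round }t}\norm{Y_{C,t}-Y_{C',t}}_2^2\ \le\ 2\eta^2\norm{\xi^\pi}_2^2+2\norm{A(Y_{C,T}-Y_{C',T})}_2^2\ \le\ c_1^2\bar e^2 .
\end{equation}
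For the last step we used $\eta\norm{\xi^\pi}_2\le20\bar e$, $\norm A\le3\sqrt k$ and $\norm{Y_{C,T}-Y_{C',T}}_2\le20\bar e/(c_0\sqrt d)$.

Define $r_t\ge0$ by $r_t^2:=n^{-2}\sum\norm{Y_{C,t}-Y_{C',t}}_2^2$, summed over the pairs in $G^2$ that are settled in round $t$. Then $\sum_tr_t^2\le c_1^2\bar e^2$ by \eqref{eq:observe}. In round $t$, at least a fraction $1-0.19-0.05-0.01=3/4$ of all pairs lie in $G^2$, are settled, and satisfy $\norm{Y_{C,t}-Y_{C',t}}_2\le10r_t$. So there is $C^t\in G$ such that $\mu_t:=Y_{C^t,t}$ is within distance $10r_t$ of $Y_{C,t}$ for at least $3n/4$ customers $C$. The same holds for $t=0$ with $\mu_0:=0$ and $r_0:=0$.

At least $n/2$ customers have this property for both $t-1$ and $t$. One of them is not called in round $t$ and so has $Y_{C,t}=Y_{C,t-1}$. Hence $\norm{\mu_t-\mu_{t-1}}_2\le10(r_t+r_{t-1})$, and $\norm{\mu_T}_2\le20\sum_tr_t\le20c_1\sqrt T\,\bar e$. Since $T\le k$,
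\[
\norm u_1\le\norm{u-\mu_T}_1+\sqrt d\,\norm{\mu_T}_2\le\bigl(10+20c_1\sqrt{2kT}\bigr)\bar e\le L\bar e.\tag*{\qed}
\]
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}(a)]
Put $z_C:=s/L+w_C$, and let $X_C$ be the convex hull of $\col(z_C)/\sigma$ and the answers given to $C$. For call $i$ with $C_i=C$ and $u\ne0$, we have $\inp u{w_C}\ge-\eta-\norm{u-\tilde u_i}_1$. So the answer \eqref{eq:answer} satisfies $\inp ug\le\inp u{z_C}$, which is also true for $u=0$. Together with the remark after \eqref{eq:col}, this shows that all answers are $\sigma$-approximate. The $z_C$ average to zero, so $\sigma\lambda^*\le1$.

The vector $u^*$ lies in every subspace $V$ that occurs. Also $\inp{u^*}s=\norm{u^*}_2^2\ge\sqrt{k/2}\,\norm{u^*}_2\ge\norm{u^*}_1/2$. Thus every answer has
\[
\inp{u^*}g\ge\Bigl(\frac1{2L}-\eta\Bigr)\norm{u^*}_1=\frac{\norm{u^*}_1}{4L}.
\]
By \eqref{eq:col}, the output has norm at least $1+\theta/(4L)$. We can choose $k=\Theta(\min\{m,1/\delta\})$ with $4k\le m$ and $\theta/(4L)>\delta$. Then $Q=\Omega(nk/\log k)$ calls do not suffice.\qed
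\end{proof}

\subsection{Exact block solvers}\label{sec:exact}
An exact answer must also be optimal against columns that are revealed later. This calls for a different construction.

\begin{proof}[of Theorem~\ref{thm:lower}(b)]
Let $n\ge2$ and $L\in\mathbb N$. Put $\rho^2:=4\ln(8L)$, $b:=\lceil32L\rho^2\rceil$ and $d:=Lb$. Split the coordinates into groups $1,\dots,L$ of size $b$. We write $u^j$ for the part of $u$ in group $j$, and $u^{L+1}:=0$. The budget is $L$ rounds of $\lfloor n/2\rfloor$ calls.

\emph{The instance.} The adversary chooses a sign vector $v_j$ supported on group $j$ just before round $j$, and sets $v_{L+1}:=0$. A call in a round before $j$ is \emph{bad for $j$} if $(u^j,v_j)$ satisfies one of the two events of Lemma~\ref{lem:wall}. For random $v_j$, the expected number of bad calls is at most $2Lne^{-\rho^2/2}=n/(32L)$. The adversary picks $v_j$ with at most this many. A customer that received a call bad for $j$ is \emph{$j$-spoiled}.

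Let $O_j$ be the set of customers that are not called in round $j$ and are neither $j$-spoiled nor $(j+1)$-spoiled. Then $|O_j|\ge n/4$. Let $F_{C,j}$ be the convex hull of $0$ and the vectors $\omega(u^j)$ for all calls to $C$ before round $j$. These vectors are supported on group $j$, and $F_{C,L+1}:=\{0\}$. Define
\[
G_{C,j}:=\begin{cases}\conv\bigl((F_{C,j}+F_{C,j+1})\cup\{v_{j+1}-v_j\}\bigr)&\text{if }C\in O_j,\\ F_{C,j}+F_{C,j+1}&\text{otherwise,}\end{cases}
\qquad X_C:=\col\Bigl(\frac{v_1}4+\sum_{j=1}^LG_{C,j}\Bigr).
\]
All arguments of $\col$ lie in $[-3,3]^d$. Let each $C\in O_j$ choose $\frac n{4|O_j|}(v_{j+1}-v_j)$ from $G_{C,j}$, and let all other choices be $0$. The average then telescopes to $0$, so $\lambda^*=1$.

\emph{The answers.} A call to $C$ in round $t$ is answered by $v_1/4+\sum_jg_j$. For $j<t$ the set $G_{C,j}$ is already known, and $g_j$ minimizes $\inp u\cdot$ over it. For $j\ge t$, the vector $g_j$ minimizes $\inp u\cdot$ over $F_{C,j}+F_{C,j+1}$. The adversary can compute it, because $F_{C,t}$ is known and $\omega(u^i)$ will be a minimizer over $F_{C,i}$ for every $i>t$.

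These answers are exact. For $j=t$ we have $C\notin O_t$. For $j>t$ and $C\in O_j$, the call is bad neither for $j$ nor for $j+1$, so $\inp u{v_{j+1}-v_j}\ge-\psi(u^j)-\psi(u^{j+1})=\inp u{g_j}$.

\emph{The output.} Let $u^*:=\sum_jv_j$. It is orthogonal to $v_{j+1}-v_j$ for $j<L$, and no answer uses $v_{L+1}-v_L$. On $F_{C,j}$ we have $|\inp{u^*}\cdot|\le\rho^2$ if $C$ is not $j$-spoiled, and $|\inp{u^*}\cdot|\le b$ in any case. So the average $\bar g$ of the output satisfies
\[
\inp{u^*}{\bar g}\ge\frac b4-2L\Bigl(\rho^2+\frac b{32L}\Bigr)\ge\frac b8 .
\]
As $\norm{u^*}_1=Lb$, the output has norm at least $1+1/(24L)$ by \eqref{eq:col}. Choose $L=\Theta(\min\{1/\delta,\sqrt{m/\log m}\})$ with $2d\le m$ and $24L\delta<1$.\qed
\end{proof}

\subsection{The cost of local weak duality}
Algorithm~\ref{alg:det} averages prices from different epochs, which relies on the concavity of $\opt_C$. The local costs in \eqref{eq:lwd} need not be concave, and the last construction exploits this.

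\begin{proof}[of Theorem~\ref{thm:local}]
Let $J$ be the largest integer with $108\delta\sqrt J<\theta$. Put $\rho^2:=2\ln(nJ^2)$ and $d:=\lceil12000\rho^2J\rceil$. For small $c$ we have $J\ge1$ and $2d\le m$. The budget is $J$ rounds of $\lfloor n/8\rfloor$ calls, which is $\Omega(n/\delta^2)$.

\emph{The instance.} Let $v_1,\dots,v_{J+1}\in\{\pm1\}^d$ be independent and uniform, and let
\[
G_t:=\conv\bigl(\{v_1\}\cup\{v_j-v_1/2:2\le j\le t\}\bigr).
\]
A call in round $t$ is answered by $g'/6+\omega(u)$, where $g'$ minimizes $\inp u\cdot$ over $G_t$. On all pairs $(C,y)$ that are not asked, the solver returns the vector with entries $(1-3\theta)/n$. Each block is the convex hull of the values of its solver. This solver is $\sigma$-approximate, and $\lambda^*\le1$.

Put $u^*:=v_1+\dots+v_J$. We fix an outcome with two properties:
\begin{enumerate}
\item[(i)] $|\inp u{v_j}|\le\psi(u)$ for all $j$ and all calls in rounds before $j$;
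\item[(ii)] $|\inp{u^*}{v_j}-d|\le d/4$ for all $j\le J$.
\end{enumerate}
Such an outcome exists. The vector $v_j$ is independent of the calls before round $j$, so by Lemma~\ref{lem:wall} property (i) fails with probability at most $1/4$. By Hoeffding's inequality, (ii) fails with probability at most $2Je^{-d/(32J)}<1/4$.

\emph{The output.} By (ii), $\norm{u^*}_2^2\le5Jd/4$ and $\inp{u^*}{g'}\ge d/8$ for $g'\in G_J$. So every answer $g$ has $\inp{u^*}g\ge d/48-\rho\norm{u^*}_2\ge d/96$. Since $\norm{u^*}_1\le d\sqrt{5J/4}$, the output has norm at least $1+\theta/(108\sqrt J)>1+\delta$. This contradicts \eqref{eq:local} once we show that \eqref{eq:lwd} holds for $\mu=1$ and the set $S$ of the $2d$ resources in use.

\emph{Local weak duality.} Take a family $(y^C)_C$ with coordinatewise maximum $\bar y$, and let $u^C$ and $\bar u$ be the associated vectors. Let $\Sigma$ be the left-hand side of \eqref{eq:lwd}. If at most half of the pairs $(C,y^C)$ were asked, then $\Sigma\le\frac12(1+3\theta)\norm{\bar y}_1+\frac12(1-3\theta)\norm{\bar y}_1=\norm{\bar y}_1$.

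Otherwise let $t$ be the first round by whose end at least $n/8$ of these pairs have been asked. Let $I$ be the set of customers whose pair was asked by then, so $n/8\le|I|\le n/4$. Put $g_C:=v_1$ for $C\in I$. For $C\notin I$ put
\[
g_C:=(1-\gamma)v_1+\gamma(v_{t+1}-v_1/2)\in G_{t+1},\qquad\gamma:=\frac{2n}{3(n-|I|)}\le\frac89 .
\]
Then $\sum_Cg_C/6=\frac n9v_{t+1}$. At prices $y^C$, the vector $f_C(y^C)$ costs no more than $\col(g_C/6)$, and for $C\in I$ it is cheaper by at least $\theta\psi(u^C)/n$. With $\Lambda:=\sum_C\norm{\bar y-y^C}_1$, we obtain
\[
n\Sigma\le n\norm{\bar y}_1+\frac{\theta n}9\inp{\bar u}{v_{t+1}}-(1-3\theta)\Lambda-\theta\sum_{C\in I}\psi(u^C).
\]
By (i), each $C\in I$ satisfies $\inp{\bar u}{v_{t+1}}\le\psi(u^C)+\norm{\bar y-y^C}_1$. Averaging over $I$ gives
\[
\inp{\bar u}{v_{t+1}}\le\frac8n\Bigl(\Lambda+\sum_{C\in I}\psi(u^C)\Bigr).
\]
Since $\theta\le1-3\theta$, we conclude that $\Sigma\le\norm{\bar y}_1$.\qed
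\end{proof}

\section{Conclusion}
For approximate block solvers, the deterministic oracle complexity of resource sharing is $\tilde\Theta(m+n\min\{m,1/\delta\})$ for all parameters. The quadratic dependence on $1/\delta$ in Theorem~\ref{thm:B} is needed for its local guarantee, but not for its primal and dual guarantees.

Three questions remain open. For exact solvers and $\delta<\sqrt{\log m/m}$, our bounds leave a gap of up to about $\sqrt m$. For randomized algorithms, $\tilde{\bigO}(n+m+\min\{n,m\}/\delta)$ is near-linear when $\delta\ge\min\{n,m\}/\max\{n,m\}$, but we do not know the right exponent of $1/\delta$ when $n$ and $m$ are comparable. Finally, Theorem~\ref{thm:local} does not exclude obtaining \eqref{eq:local} with fewer calls by using randomization or an exact solver.

\end{document}
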